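# Syzygies and endomorphisms of algebras of integro-differential operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Lambda$ be a nonzero factor algebra of the algebra $\mathbb I_n$ of polynomial integro-differential operators, or of the Jacobian algebra $\mathbb A_n$, over a field $K$ of characteristic zero. We prove that for every algebra $B$, the algebra $\Lambda\otimes B$ has the same global and weak dimensions as $A_n\otimes B$, where $A_n$ is the Weyl algebra. In particular, $\Lambda$ has global dimension $n$. We remove the Noetherian hypothesis from the analogue of Hilbert's Syzygy Theorem, and show that the syzygy formula holds for all finitely generated $B$ exactly when $K$ is uncountable. We also prove Bavula's conjecture that every endomorphism of $\mathbb I_n$ is an automorphism.

## 1. Introduction

Throughout, $K$ is a field of characteristic zero, $\otimes=\otimes_K$, and $n\ge1$. Algebras are nonzero unital $K$-algebras, homomorphisms are unital, and modules are left modules unless stated otherwise. Put $H_i=\partial_ix_i$. Inside $\operatorname{End}_K K[x_1,\dots,x_n]$ we have the algebras
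$$A_n=K\langle x_i,\partial_i\rangle\ \subset\ \mathbb I_n=K\langle x_i,\partial_i,\textstyle\int_i\rangle\ \subset\ \mathbb A_n=K\langle x_i,\partial_i,H_i^{-1}\rangle .$$
The letter $d$ denotes either the left global dimension or the weak dimension. The *syzygy formula* for algebras $\Lambda$ and $B$ is
$$d(\Lambda\otimes B)=n+d(B).\tag{1}$$

### Previous results

Bavula [B1] proved that the prime factor algebras $\Lambda$ of $\mathbb I_n$ and $\mathbb A_n$ have weak dimension $n$ and global dimension between $n$ and $2n$. He proved (1) for their weak dimension under the following hypothesis:

> $(*)$ $K$ is algebraically closed and uncountable, and $B$ is finitely generated and Noetherian.

The strongest results I know are in his later paper [B2]. There the prime factor algebras are shown to have global dimension $n$, and all factor algebras to have weak dimension $n$. Formula (1) is proved for the global dimension of prime factors and for the weak dimension of all factors. Both cases assume $(*)$, with "left Noetherian" in place of "Noetherian".

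In [B3], Bavula proved that every endomorphism of $\mathbb I_1$ is an automorphism, and conjectured the same for all $\mathbb I_n$.

### New results

Let $\Lambda$ be any nonzero factor algebra of $\mathbb I_n$ or $\mathbb A_n$, prime or not.

**Theorem A.** *For every algebra $B$,*
$$n+d(B)\ \le\ d(\Lambda\otimes B)\ =\ d(A_n\otimes B)\ \le\ n+d\big(K(t_1,\dots,t_n)\otimes B\big).$$
*In particular, $\Lambda$ has global dimension $n$.*

**Theorem B.**

1. *If $K$ is uncountable, then (1) holds for every algebra $B$ with $\dim_KB<|K|$.*
2. *For every $K$, (1) fails for some division algebra $B$ with $\dim_KB=|K|$.*
3. *If $K$ is countable, then (1) fails for some finitely generated algebra $B$.*

Thus algebraic closedness and the Noetherian condition can be deleted from $(*)$, and finite generation can be weakened to a sharp cardinality bound. For example, (1) holds for every countably generated real or complex algebra $B$. The example in part 3 is not Noetherian.

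**Theorem C.** *For every $n$, every algebra endomorphism of $\mathbb I_n$ is an automorphism.*

We also show that $\Lambda$ has Hochschild dimension $2n$ (Corollary 5.3).

## 2. Preliminaries

### The algebras

We use the following facts from [B1, §§2–5 and §7]. For the ideals of $\mathbb A_n$, see also [B4, Theorem 3.1]. We have $\mathbb I_n=\mathbb I_1^{\otimes n}$ and $\mathbb A_n=\mathbb A_1^{\otimes n}$.

**(S1)** The algebra $\mathbb I_1$ is generated by $\partial,\int,H$, and $\partial\int=1$. Put $e=1-\int\partial$. The elements $e_{ij}=\int^ie\,\partial^j$ are the matrix units for the basis $x^k/k!$ of $K[x]$. They span the ideal $F$ generated by $e$, and
$$He_{ij}=(i+1)e_{ij},\qquad e_{ij}H=(j+1)e_{ij}.$$
The quotient is
$$L:=\mathbb I_1/F=\bigoplus_{j\in\mathbb Z}K[H]\partial^j,\qquad \partial H=(H+1)\partial .$$
The map $A_1\to L$ is the Ore localization at the powers of $\partial$. The tensor powers of $L$ are simple Noetherian domains.

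**(S2)** The algebra $\mathbb A_1$ is a two-sided Ore localization of $\mathbb I_1$, and $F$ is an ideal of it. The quotient $\mathcal L:=\mathbb A_1/F$ is the Ore localization of $L$ at the monoid generated by the elements $H+j$, $j\in\mathbb Z$.

**(S3)** Let $E$ be $\mathbb I_1$ or $\mathbb A_1$. Every ideal of $E^{\otimes n}$ is a sum of tensor products whose factors are $F$ or $E$. Let $\mathfrak p_i$ be the product with $F$ in position $i$ only. Then $\mathfrak m=\sum_i\mathfrak p_i$ is the largest proper ideal, and $F^{\otimes n}=\mathfrak p_1\cdots\mathfrak p_n$ is the smallest nonzero ideal.

**(S4)** Both $\mathbb I_n$ and $\mathbb A_n$ have an involutive anti-automorphism $*$ that exchanges $\partial_i$ and $\int_i$, fixes $H_i$, and preserves every ideal.

Put $P=\mathbb I_1e$, a projective $\mathbb I_1$-module. The matrix unit relations give, for every $\mathbb I_1\otimes B$-module $M$,
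$$FM=\bigoplus_{k\ge0}{\textstyle\int^k}eM\ \cong\ P\otimes eM.\tag{2}$$

### Homological facts

Write $\operatorname{hd}$ for projective or flat dimension, according to the choice of $d$. The following facts are standard and hold without chain conditions; see [MR, Chapter 7] and [Au].

**(H1)** For algebras $E,B$ we have $d(B)\le d(E\otimes B)$. For modules $M$ over $E$ and $V$ over $B$, we have $\operatorname{hd}(M\otimes V)\le\operatorname{pd}_EM+\operatorname{hd}_BV$.

**(H2)** Let $S$ be a two-sided Ore localization of $R$, or a quotient of $R$ by an ideal with local units. Then $S$ is flat over $R$ on both sides, and $S\otimes_RN=N$ for every $S$-module $N$. Hence $\operatorname{Ext}_R$ and $\operatorname{Ext}_S$ agree on $S$-modules, $\operatorname{fd}_RN=\operatorname{fd}_SN$, and $d(S)\le d(R)$. The hypothesis is preserved by $-\otimes B$.

**(H3)** For a derivation $\delta$ of $R$, we have $d(R[t;\delta])\le d(R)+1$.

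**(H4)** The number $d(R)$ is the supremum of $\operatorname{hd}M$ over cyclic modules $M$. If $M$ is the union of a continuous well-ordered chain starting at $0$ whose successive quotients have projective dimension at most $g$, then $\operatorname{pd}M\le g$.

A module $M$ is *Mittag-Leffler* if $(\prod X_i)\otimes_RM\to\prod(X_i\otimes_RM)$ is injective for every family of right modules $X_i$. Projective modules have this property. We use two theorems valid over any ring; see also [Dr, Theorem 2.2].

- Every projective module is a direct sum of countably generated modules (Kaplansky [Ka]).
- Every countably generated flat Mittag-Leffler module is projective (Raynaud–Gruson [RG, Part II, §2]).

## 3. The Weyl algebra with arbitrary coefficients

Covering $A_1$ by Ore localizations is a classical way to compute dimensions in the Noetherian case. The next lemma makes this method available in general. Its proof adapts the descent argument of Raynaud and Gruson for commutative rings [RG, Pe].

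**Lemma 3.1.** *Let $R$ be a ring of finite weak dimension. Let $\Sigma,\Sigma'$ be two-sided Ore sets of regular elements such that $uR+vR=R$ for all $u\in\Sigma$ and $v\in\Sigma'$. Then $d(R)=\max\{d(R_\Sigma),d(R_{\Sigma'})\}$.*

*Proof.* Put $S=R_\Sigma\times R_{\Sigma'}$, which is flat over $R$ on both sides. By (H2) it suffices to prove $d(R)\le d(S)$. For every right module $X$, the map $X\to X\otimes_RS$ is injective, because an element of its kernel is killed by some $u\in\Sigma$ and some $v\in\Sigma'$.

Let $M\ne0$ and $m=\operatorname{fd}_RM<\infty$. Choose $X$ with $\operatorname{Tor}^R_m(X,M)\neq0$. Since $\operatorname{Tor}_m^R(-,M)$ is left exact, this group embeds in
$$\operatorname{Tor}^R_m(X\otimes_RS,M)=\operatorname{Tor}^S_m(X\otimes_RS,S\otimes_RM).$$
Thus $\operatorname{fd}_RM\le\operatorname{fd}_S(S\otimes_RM)$. This settles the weak dimension.

For the global dimension, it suffices by taking syzygies to show that $M$ is projective whenever $S\otimes_RM$ is. Such an $M$ is flat by the last inequality. Consider the maps
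$$\Big(\prod X_i\Big)\otimes_RM\to\Big(\prod (X_i\otimes_RS)\Big)\otimes_RM\to\prod(X_i\otimes_RS\otimes_RM).$$
The first is injective because $M$ is flat. The second is injective because $S\otimes_RM$ is Mittag-Leffler over $S$. The composite factors through $\prod(X_i\otimes_RM)$, so $M$ is Mittag-Leffler. Hence $M$ is projective if it is countably generated.

In general, write $S\otimes_RM=\bigoplus_jQ_j$ with each $Q_j$ countably generated. Call a submodule $M'\subseteq M$ *adapted* if $S\otimes_RM'$ is the sum of some of the $Q_j$. Sums of adapted submodules are adapted.

If $M'$ is countably generated, then $S\otimes_RM'$ lies in a sum of countably many $Q_j$. That sum lies in $S\otimes_RM''$ for some countably generated $M''\supseteq M'$. Iterating and taking the union, we see that every element of $M$ lies in a countably generated adapted submodule.

Therefore $M$ is the union of a continuous well-ordered chain of adapted submodules with countably generated successive quotients. For each such quotient $N$, the module $S\otimes_RN$ is a direct sum of some $Q_j$. So $N$ is projective, and $M$ is projective by (H4). ∎

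**Proposition 3.2.** *For every algebra $B$,*
$$1+d(B)\le d(A_1\otimes B)=d(L\otimes B)=d(\mathcal L\otimes B)\le1+d(K(t)\otimes B).$$

*Proof.* If $d(B)=\infty$, all terms are infinite by (H1). Assume $d(B)<\infty$. Then $A_1\otimes B$ and $L\otimes B$ have finite weak dimension by (H3) and (H2). We apply Lemma 3.1 three times.

First take, in $A_1\otimes B$, the powers of $\partial$ and the powers of $\partial-1$. Both localizations are isomorphic to $L\otimes B$. This gives the first equality.

Next take, in $L\otimes B$, the monoids generated by $H+\mathbb Z$ and by $H+\frac12+\mathbb Z$. An element of the first is coprime in $K[H]$ to an element of the second. The automorphism $H\mapsto H+\frac12$, $\partial\mapsto\partial$ shows that both localizations are isomorphic to $\mathcal L\otimes B$. This gives the second equality.

Finally take $K[x]\setminus0$ and $K[\partial]\setminus0$ in $A_1\otimes B$. For $u$ and $v$ in these sets, put $X=A_1/(uA_1+vA_1)$. The subspace $\bar1K[x]$ is finite-dimensional. By the Ore condition, each element of $X$ is killed by a nonzero polynomial in $\partial$. So $X=\bar1K[x]K[\partial]$ is a finite-dimensional right $A_1$-module, and hence zero. Thus the lemma applies. Both localizations are isomorphic to $(K(t)\otimes B)[\partial;\mathrm d/\mathrm dt]$, and (H3) gives the upper bound.

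For the lower bound, tensor the resolution $A_1\xrightarrow{\cdot\partial}A_1$ of $A_1/A_1\partial$ with a projective resolution of a $B$-module $V$. On $A_1/A_1x$, the element $\partial$ acts injectively with one-dimensional cokernel. On the right module $A_1/\partial A_1$, it acts surjectively with one-dimensional kernel. So, for a left $B$-module $V'$ and a right $B$-module $V''$,
$$\operatorname{Ext}^{i+1}_{A_1\otimes B}\big((A_1/A_1\partial)\otimes V,\ (A_1/A_1x)\otimes V'\big)\cong\operatorname{Ext}^i_B(V,V'),$$
$$\operatorname{Tor}_{i+1}^{A_1\otimes B}\big((A_1/\partial A_1)\otimes V'',\ (A_1/A_1\partial)\otimes V\big)\cong\operatorname{Tor}_i^B(V'',V).$$
The lower bound follows. ∎

## 4. Proof of Theorem A

The main step is the following comparison.

**Proposition 4.1.** *For every algebra $B$, we have $d(\mathbb I_1\otimes B)\le d(A_1\otimes B)$.*

*Proof.* Put $R=\mathbb I_1\otimes B$, $\bar R=L\otimes B$ and $W=A_1\otimes B$. We may assume that $g=d(W)$ is finite. By Proposition 3.2,
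$$d(\bar R)=g\ge d(B)+1.$$
Fact (H2) applies to both $R\to\bar R$ and $W\to\bar R$.

For any $R$-module $M$, (2) and (H1) give $\operatorname{hd}_RFM\le d(B)$. The quotient $M/FM$ is an $\bar R$-module. So it suffices to prove $\operatorname{hd}_RN\le g$ for every $\bar R$-module $N$. For flat dimension this is (H2). We now treat projective dimension.

*Case 1: $N$ is generated by $V=\ker(H|_N)$.* The element $H$ acts on $\partial^jV$ as the scalar $-j$. Hence
$$N=\bigoplus_{j\in\mathbb Z}\partial^jV\cong(L/LH)\otimes V.$$
Since $FH=F$, we have $L/LH=\mathbb I_1/\mathbb I_1H$. The element $H$ is regular in $\mathbb I_1$, being bijective on $K[x]$. Thus $\operatorname{pd}_{\mathbb I_1}(L/LH)\le1$, and $\operatorname{pd}_RN\le1+d(B)\le g$.

*Case 2: $H$ acts injectively on $N$.* Then so does $x=\partial^{-1}H$. By (H2), the functor $\operatorname{Ext}_R^{g+1}(N,-)$ vanishes on $\bar R$-modules. By (2), it remains to show that it vanishes on $P\otimes V$ for every $B$-module $V$.

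Consider the $R$-module $\widehat V=\operatorname{Hom}_B(eR,V)$. Since $eRe\cong B$, we have $e\widehat V\cong V$. So (2) gives an exact sequence
$$0\to P\otimes V\to\widehat V\to Q\to0\tag{3}$$
in which $Q=\widehat V/F\widehat V$ is an $\bar R$-module. The bimodule $eR$ is projective over $R$ on the right and free over $B$ on the left. Adjunction therefore gives
$$\operatorname{Ext}^i_R(N,\widehat V)=\operatorname{Ext}^i_B(eN,V)=0\quad\text{for all }i.$$
By (3) and two applications of (H2),
$$\operatorname{Ext}^{g+1}_R(N,P\otimes V)\cong\operatorname{Ext}^g_R(N,Q)\cong\operatorname{Ext}^g_{\bar R}(N,Q)\cong\operatorname{Ext}^g_W(N,Q).\tag{4}$$

Now regard (3) as a sequence of $W$-modules. It gives an exact sequence
$$\operatorname{Ext}^g_W(N,\widehat V)\to\operatorname{Ext}^g_W(N,Q)\to\operatorname{Ext}^{g+1}_W(N,P\otimes V)=0.$$
Since $ex=0$ and $e\partial^j=e_{0j}$, we have $eR\cong W/xW$ as $(B,W)$-bimodules. Let $N_\bullet\to N$ be a projective resolution over $W$. As $x$ acts injectively on $N$ and on $W$, the complex $N_\bullet/xN_\bullet$ is a projective resolution of $N/xN$ over $B$. Adjunction gives
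$$\operatorname{Ext}^g_W(N,\widehat V)=\operatorname{Ext}^g_B(N/xN,V)=0,$$
because $g>d(B)$. Hence the groups in (4) vanish.

*General case.* Put $N_0=0$, and let $N_{i+1}/N_i$ be the submodule of $N/N_i$ generated by the kernel of $H$. By Case 1 and (H4), the union $N_\infty=\bigcup_iN_i$ has projective dimension at most $g$. If $Hy\in N_i$, then $y\in N_{i+1}$. So $H$ is injective on $N/N_\infty$, and Case 2 applies to this quotient. ∎

*Proof of Theorem A.* By (S2), (H2) and Proposition 4.1,
$$d(\mathcal L\otimes B)\le d(\mathbb A_1\otimes B)\le d(\mathbb I_1\otimes B)\le d(A_1\otimes B).$$
Together with Proposition 3.2, this shows that $d(E\otimes B)=d(A_1\otimes B)$ for every $E\in\{\mathbb I_1,\mathbb A_1,L,\mathcal L\}$. Since $B$ is arbitrary, we may replace one tensor factor at a time. This gives
$$d(E^{\otimes n}\otimes B)=d(A_n\otimes B).\tag{5}$$

Let $\Lambda=E^{\otimes n}/\mathfrak a$, where $E$ is $\mathbb I_1$ or $\mathbb A_1$. Every ideal of $E^{\otimes n}$ has local units. Indeed, each tensor product in (S3) has local units that are diagonal idempotents. These commute with one another, so a sum of such ideals has local units of the form $1-\prod_s(1-u_s)$. Applying (H2) to $\mathfrak a$ and to $\mathfrak m/\mathfrak a$ gives
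$$d\big((E/F)^{\otimes n}\otimes B\big)\le d(\Lambda\otimes B)\le d(E^{\otimes n}\otimes B).$$
By (5), both outer terms equal $d(A_n\otimes B)$.

The lower bound $n+d(B)$ follows by iterating Proposition 3.2. That proposition also gives
$$d(A_n\otimes B)\le1+d\big(K(t_1)\otimes A_{n-1}\otimes B\big).$$
Induction on $n$, applied over the ground field $K(t_1)$, gives the upper bound. Taking $B=K$ gives $d(\Lambda)=n$. ∎

## 5. The range of the syzygy formula

By Theorem A, it suffices to prove Theorem B with $A_n$ in place of $\Lambda$.

*Proof of Theorem B(1).* We claim that $d(K(t)\otimes B)\le d(B)$. By (H4), it suffices to bound $\operatorname{hd}M$ for a cyclic module $M=(K(t)\otimes B)/I$.

Choose a $K$-basis of $B$ containing $1$, and a $K(t)$-basis of $I$. There is a subfield $k\subset K$ with
$$|k|\le\max(\aleph_0,\dim_KB)<|K|$$
such that the structure constants of $B$ lie in $k$ and the coordinates of the basis of $I$ lie in $k(t)$. Then $B=K\otimes_kB_0$ for a $k$-algebra $B_0$, and $M=K(t)\otimes_{k(t)}M_0$ for a module $M_0$ over $k(t)\otimes_kB_0$.

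Since $k$ is infinite and $|k|<|K|$, some $\theta\in K$ is transcendental over $k$. Using (H1) over $k(t)$ and over $k(\theta)$, we obtain
$$\operatorname{hd}M\le d(k(t)\otimes_kB_0)=d(k(\theta)\otimes_kB_0)\le d(K\otimes_kB_0)=d(B).$$
This proves the claim.

Proposition 3.2 now gives $d(A_1\otimes B)=1+d(B)$. The algebra $A_1\otimes B$ again has dimension less than $|K|$, so we can iterate. ∎

Let $D_m$ be the quotient division ring of $A_m$, and put $D_0=K$. The next lemma and its corollary are essentially known (compare [GHL]). We include the short proofs.

**Lemma 5.1.** *If there is a homomorphism $\rho:A_n\to E$, then $d(A_n\otimes E)\ge2n$.*

*Proof.* In $R=A_n\otimes E$, the $2n$ elements
$$z_i=x_i\otimes1-1\otimes\rho(x_i),\qquad z_{n+i}=\partial_i\otimes1+1\otimes\rho(\partial_i)$$
commute. Filter $R$ by total degree in $A_n$. Leading terms show that the $z_i$ generate a polynomial ring over which $R$ is free on both sides, with any $K$-basis of $E$ as a basis. The Koszul complex therefore identifies
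$$\operatorname{Tor}^R_{2n}\Big(R\big/\sum z_iR,\ R\big/\sum Rz_i\Big)$$
with the set of elements of $R/\sum Rz_i$ killed by all $z_i$. This set contains $\bar1\ne0$. ∎

**Corollary 5.2.** *We have $d(A_n\otimes D_n)=2n$. For $s\ge1$, there is no homomorphism $A_n\to M_s(D_{n-1})$.*

*Proof.* The algebra $A_n\otimes D_m$ is an Ore localization of $A_{n+m}$. By Morita invariance, (H2) and Theorem A, we get $d(A_n\otimes M_s(D_m))\le n+m$. Now apply Lemma 5.1. ∎

*Proof of Theorem B(2).* Take $B=D_n$. Then $d(B)=0$ and $d(A_n\otimes B)=2n$. We have $\dim_KD_n=|K|$, since $|D_n|=|K|$ and the elements $(x_1-\lambda)^{-1}$, $\lambda\in K$, are linearly independent. ∎

*Proof of Theorem B(3).* Enumerate $D=D_3=\{a_0,a_1,\dots\}$. Let $J$ be the ring of $\mathbb N\times\mathbb N$ matrices over $D$ with finitely many nonzero entries, with matrix units $E_{ij}$. Let the free algebra $G=K\langle u,v,w\rangle$ act on both sides of $J$ by multiplication by the matrices
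$$u\mapsto\sum_iE_{i+1,i},\qquad v\mapsto\sum_iE_{i,i+1},\qquad w\mapsto\sum_ia_iE_{ii}.$$
Form the split extension $C=G\oplus J$, and put $\varepsilon=E_{00}$. The algebra $C$ is generated by $u,v,w,\varepsilon$, because $u^i\varepsilon v^kwu^k\varepsilon v^j=a_kE_{ij}$.

For every $C$-module $M$, the module $JM\cong C\varepsilon\otimes_D\varepsilon M$ is projective. In particular $\operatorname{pd}_CG\le1$. Since $G$ is hereditary, $\operatorname{pd}_C(M/JM)\le2$. Thus $d(C)\le2$.

The functor $M\mapsto\varepsilon M$ from $A_3\otimes C$-modules to $A_3\otimes D$-modules is exact and essentially surjective. It preserves projectivity and flatness, because $\varepsilon C$ is free over $\varepsilon C\varepsilon=D$. Hence
$$d(A_3\otimes C)\ge d(A_3\otimes D_3)=6.$$

The numbers $d(A_j\otimes C)$, with $A_0=K$, are finite by (H3). They increase by at least $4$ from $j=0$ to $j=3$. So, for some $j\le2$, the finitely generated algebra $B=A_j\otimes C$ satisfies $d(A_1\otimes B)\ge d(B)+2$. By Proposition 3.2, $d(A_n\otimes B)\ge n+1+d(B)$ for all $n\ge1$. ∎

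**Corollary 5.3.** *The projective dimension of $\Lambda$ as a bimodule over itself is $2n$.*

*Proof.* By (S4), $\Lambda\otimes\Lambda^{\rm op}$ is isomorphic to a factor algebra of $\mathbb I_{2n}$ or $\mathbb A_{2n}$. So it has global dimension $2n$, which gives the upper bound.

Conversely, let $M$ be a $\Lambda\otimes D_n$-module. Applying $-\otimes_\Lambda M$ to a projective bimodule resolution of $\Lambda$ gives a projective $\Lambda\otimes D_n$-resolution of $M$. Since $\Lambda\otimes D_n$ has left global dimension $2n$, the bimodule resolution has length at least $2n$. ∎

## 6. Proof of Theorem C

Let $R=\mathbb I_n$, so that $R/\mathfrak m=L^{\otimes n}$. Put $\varepsilon_i=1-\int_i\partial_i$, which generates $\mathfrak p_i$.

We first show that an endomorphism is surjective modulo $\mathfrak m$. This extends the index and eigenvalue arguments of [B3] to coefficients in a division ring, using Corollary 5.2. We then finish by counting bimodule composition factors.

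**Lemma 6.1.** *Let $\sigma$ be an endomorphism of $R$. Then $\sigma(R)+\mathfrak m=R$, and $\sigma(\mathfrak p_i)\ne0$ for all $i$.*

*Proof.* In the domain $L^{\otimes n}$, one-sided inverses are two-sided. So $\sigma(\varepsilon_i)\in\mathfrak m$ for all $i$, and $\sigma$ induces an endomorphism $\bar\sigma$ of $L^{\otimes n}$. It is injective by simplicity. By the $\mathbb Z^n$-grading, every unit of $L^{\otimes n}$ is a scalar times a Laurent monomial in the $\partial_j$. Thus
$$\bar\sigma(\partial_i)=\lambda_i\partial_1^{m_{i1}}\cdots\partial_n^{m_{in}},\qquad\lambda_i\in K^\times .$$
The integer matrix $(m_{ij})$ is nonsingular, since otherwise a nonconstant monomial would map to a scalar.

*Step 1: indices.* Fix $j$. Keep the $j$-th tensor factor of $R$ and reduce the others modulo $F$. This gives a homomorphism
$$R\to\mathbb I_1\otimes L^{\otimes(n-1)}\subseteq\mathbb I_1\otimes D,\qquad D=D_{n-1}.$$
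So $R$ acts by $D$-linear maps on the right $D$-vector space
$$X=K[x_j]\otimes D=\bigoplus_{k\ge0}v_kD,\qquad v_k=x_j^k/k!.$$
Elements of $\mathfrak m$ act by matrices with finitely many nonzero entries. Put $X_k=\bigoplus_{l<k}v_lD$. For all large $k$ we then have
$$\sigma({\textstyle\int_i})\,v_kD=v_{k+m_{ij}}D,\qquad\sigma({\textstyle\int_i})X_k\subseteq X_{k+m_{ij}}.$$
The operator $\sigma(\int_i)$ is injective. Hence $m_{ij}\ge0$, and its cokernel has dimension $m_{ij}$. Since $X=\sigma(\int_i)X\oplus\sigma(\varepsilon_i)X$, we obtain
$$\dim_D\sigma(\varepsilon_i)X=m_{ij}.\tag{6}$$
Each row of $(m_{ij})$ is nonzero, so $\sigma(\varepsilon_i)\ne0$ for all $i$.

*Step 2: the matrix is monomial.* With $j$ still fixed, choose $i$ with $m:=m_{ij}>0$, and put $Y=\sigma(\varepsilon_i)X$. By (2),
$$X':=\sigma(\mathfrak p_i)X=\bigoplus_{l\ge0}\sigma({\textstyle\int_i})^lY.$$
Choose $N$ large, with $Y\subseteq X_N$. For every $k$, the summands with $l\le k$ span a subspace of $X_{N+km}$ of dimension $(k+1)m$. Hence $\dim_DX/X'\le N$. But $A_n$ acts on $X/X'$ through $\sigma$. By Corollary 5.2, $X=X'$. Thus
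$$X=\bigoplus_{l\ge0}\sigma({\textstyle\int_i})^lY,\quad\text{and }\sigma(H_i)\text{ acts on the $l$-th summand as }l+1.\tag{7}$$

Let $r\ne i$. The operators $\sigma(\partial_r)$ and $\sigma(\int_r)$ preserve the finite-dimensional space $Y$, so they are mutually inverse on it. Thus $\sigma(\varepsilon_r)Y=0$. By (7), $\sigma(\varepsilon_r)X=0$, and (6) gives $m_{rj}=0$.

So each column of the nonsingular matrix $(m_{ij})$ has exactly one nonzero entry. After composing $\sigma$ with a permutation of the tensor factors, we may assume that
$$\bar\sigma(\partial_j)=\lambda_j\partial_j^{m_j},\qquad m_j\ge1,$$
for all $j$. Then (7) holds with $i=j$.

*Step 3: $m_j=1$.* The relations $[H_j,\partial_i]=-\delta_{ij}\partial_i$ show that
$$p_j:=\bar\sigma(H_j)-H_j/m_j$$
commutes with every $\partial_i^{m_i}$. A polynomial in $H_1,\dots,H_n$ that is periodic in each variable is constant. Hence $p_j\in K[\partial_1^{\pm1},\dots,\partial_n^{\pm1}]$.

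By (7), each vector of $X$ is killed by a nonzero polynomial in $\sigma(H_j)$ with coefficients in $K$. If $p_j$ involved a negative power of $\partial_j$, then $\sigma(H_j)$ would strictly raise the $x_j$-degree of every vector of large degree. This is impossible.

The endomorphism $*\circ\sigma\circ*$ induces $\partial_j\mapsto\lambda_j^{-1}\partial_j^{m_j}$ and $H_j\mapsto H_j/m_j+p_j^*$. Here $p_j^*$ is obtained from $p_j$ by inverting all the variables. Applying the same argument to this endomorphism shows that $p_j$ involves no positive power of $\partial_j$ either.

Thus $p_j\in D$, and
$$\sigma(H_j)v_k=v_k\big((k+1)/m_j+p_j\big)\quad\text{for large }k.$$
It follows that $p_j$ is algebraic over $K$. Being a Laurent polynomial, it lies in $K$.

The matrix of $\sigma(H_j)$ therefore consists of a finite block followed by a diagonal of pairwise distinct scalars. So only finitely many of its eigenvalues in $K$ have an eigenspace of $D$-dimension greater than one. By (7), every positive integer has an eigenspace of dimension $m_j$. Hence $m_j=1$.

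We now have $\bar\sigma(\partial_j)=\lambda_j\partial_j$ and $\bar\sigma(H_j)\in H_j+K$ for all $j$. So $\bar\sigma$ is surjective. ∎

For $T\subseteq\{1,\dots,n\}$, let $J_T$ be the $R$-bimodule obtained by tensoring $F$ in the positions in $T$ and $L$ in the other positions. Tensoring the chains $0\subset F\subset\mathbb I_1$ gives a chain of ideals of $R$ of length $2^n$ whose successive quotients are the $J_T$.

We use Bernstein's inequality [Be]: every nonzero $A_m$-module has Gelfand–Kirillov dimension at least $m$.

**Lemma 6.2.** *Let $C\subseteq R$ be a subalgebra that contains a copy of $A_n$ and satisfies $C+\mathfrak m=R$. Then every $J_T$ is a simple $C$-bimodule. Hence $R$ has length $2^n$ as a $C$-bimodule.*

*Proof.* Write
$$J_T=\bigoplus_{\alpha,\beta\in\mathbb N^T}e_{\alpha\beta}\otimes L',$$
where $e_{\alpha\beta}=\bigotimes_{i\in T}e_{\alpha_i\beta_i}$ and $L'=L^{\otimes(n-|T|)}$. For each generator $g\in\{\partial_i,\int_i,H_i\}$ of $R$, choose $\tilde g\in C$ with $\tilde g-g\in\mathfrak m$.

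Let $Z$ be the sum of those $e_{\alpha\beta}\otimes L'$ for which all coordinates of $\alpha$ and $\beta$ are at least $N$. For $i\notin T$, the ideal $\mathfrak p_i$ annihilates $J_T$. For $i\in T$, an element of $\mathfrak p_i$ involves only finitely many matrix units in position $i$. So we can fix $N$ such that every $\tilde g-g$ annihilates $Z$ on both sides.

Let $U\subseteq J_T$ be a $C$-subbimodule. We claim that
$$U\cap Z=0\quad\text{or}\quad Z\subseteq U.\tag{8}$$
On $Z$, each $\tilde g$ acts as $g$. Hence $U\cap Z$ is stable under left and right multiplication by $L'$ and by the $H_i$ with $i\in T$. Separating the eigenvalues of these $H_i$ gives
$$U\cap Z=\bigoplus e_{\alpha\beta}\otimes I_{\alpha\beta},$$
where the $I_{\alpha\beta}$ are ideals of the simple algebra $L'$. If $U\cap Z\ne0$, then $U$ contains a whole summand $e_{\alpha\beta}\otimes L'$ of $Z$. Multiplying on either side by the lifts of $\partial_i$ and $\int_i$, for $i\in T$, changes any chosen coordinate of $(\alpha,\beta)$ by $\pm1$. In this way we reach every summand of $Z$ without leaving $Z$. This proves (8).

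Give $e_{kl}\in F$ degree $k+l$, and give $H^a\partial^b\in L$ degree $a+|b|$. Let $\Phi_k\subset J_T$ be the span of the tensor products of these basis elements of total degree at most $k$. Multiplication on either side by a generator of $R$ maps $\Phi_k$ into $\Phi_{k+1}$. The basis of $J_T$ is indexed by $2n$ integers, and a basis element outside $Z$ has at least one index in $\{0,\dots,N-1\}$. Therefore
$$\dim_K\Phi_k/(\Phi_k\cap Z)=O(k^{2n-1}).\tag{9}$$

Through the copy of $A_n$ in $C$, both $U$ and $J_T/U$ are modules over $A_n\otimes A_n^{\rm op}\cong A_{2n}$. There is a constant $c$ such that the generators of this algebra map each $\Phi_k$ into $\Phi_{k+c}$.

If $U\cap Z=0$, then (9) gives $\dim(U\cap\Phi_k)=O(k^{2n-1})$. Bernstein's inequality forces $U=0$. If $Z\subseteq U$, then the image of $\Phi_k$ in $J_T/U$ has dimension $O(k^{2n-1})$. Bernstein's inequality forces $U=J_T$. ∎

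*Proof of Theorem C.* Let $\sigma$ be an endomorphism of $R$, and put $C=\sigma(R)$. Since $A_n$ is simple, $\sigma(A_n)\cong A_n$. By Lemma 6.1, the subalgebra $C$ satisfies the hypotheses of Lemma 6.2. In particular, $F^{\otimes n}$ is a simple $C$-bimodule.

The left $R$-module $F^{\otimes n}$ is faithful, being a direct sum of copies of $K[x_1,\dots,x_n]$. Each $\sigma(\mathfrak p_i)$ is a nonzero ideal of $C$. Hence $\sigma(\mathfrak p_i)F^{\otimes n}=F^{\otimes n}$ for every $i$, and so
$$\sigma(\mathfrak p_1\cdots\mathfrak p_n)F^{\otimes n}=F^{\otimes n}\neq0.$$
Thus $\ker\sigma$ does not contain the smallest nonzero ideal of $R$. So $\sigma$ is injective.

It follows that $C\cong R$ has a chain of ideals of length $2^n$. These ideals are $C$-subbimodules of $R$. By Lemma 6.2, $R$ has length exactly $2^n$ as a $C$-bimodule. Therefore $C=R$. ∎
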